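\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\newcommand{\Ot}{\widetilde{O}}
\newcommand{\dist}{\delta}
\newcommand{\load}{\operatorname{load}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mA}{\mathbf{A}}
\newcommand{\mF}{\mathbf{F}}
\newcommand{\mI}{\mathbf{I}}
\newcommand{\mJ}{\mathbf{J}}
\newcommand{\mL}{\mathbf{L}}
\newcommand{\mM}{\mathbf{M}}
\newcommand{\mN}{\mathbf{N}}
\newcommand{\mP}{\mathbf{P}}
\newcommand{\mR}{\mathbf{R}}
\newcommand{\mW}{\mathbf{W}}

\title{Deterministic Fully Dynamic SSSP by Counting Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
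\maketitle

\begin{abstract}
Van den Brand and Karczmarz showed that a fully dynamic unweighted digraph admits exact single-source distance queries with worst-case update and query time $O(n^{1.969})$, or $O(n^{1.933})$ if randomization is allowed. We give a short, self-contained proof of both statements, and lower the exponents to $1.961$ and $1.808$.

Our deterministic algorithm never constructs a path. It is a breadth-first search that consults a read-only table to decide when to call the classical bounded-distance oracle. Our randomized algorithm is a binary search on walk counts. The only algebraic black boxes are fast multiplication of integers and of square matrices.
\end{abstract}

\section{Introduction}

In the fully dynamic single-source shortest paths (SSSP) problem, an unweighted $n$-vertex digraph undergoes edge insertions and deletions, and a query asks for the distances from a given vertex to all others. Breadth-first search answers a query in $O(n^2)$ time. Beating this bound polynomially for both updates and queries, after truly subcubic preprocessing, requires fast Boolean matrix multiplication~\cite{AW14}. Algebraic methods achieved it first for the distance between two vertices~\cite{San05} and later for approximate single-source distances~\cite{BN19}, in both cases with randomization.

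The exact single-source problem was settled by van den Brand and Karczmarz~\cite[Theorem~1.1]{BK23}. Their worst-case update and query time is $O(n^{1.969})$ for a deterministic data structure and $O(n^{1.933})$ for a Monte Carlo one. Before their work, no deterministic subquadratic bound was known even for reachability.

Although the theorem concerns only distances, much of its proof is spent on explicit paths. These have to be extracted from an algebraic data structure, tracked under deletions, and sparsified. This suggests the following question.

\begin{question}\label{q}
Can exact single-source distances be maintained in subquadratic time using walk counts alone?
\end{question}

\subsection{Our results}

We answer Question~\ref{q} affirmatively, and so obtain a simpler proof of the main theorem of~\cite{BK23}. Let $\omega<3$ be any achievable exponent for square matrix multiplication, and put $\eta=3-\omega$.

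\begin{theorem}\label{t:main}
An unweighted digraph can be maintained under single-edge insertions and deletions, with queries that return the exact distances from any given source to all vertices,
\begin{enumerate}[(a)]
\item deterministically, in $\Ot\big(n^{2-\eta^2/(11\eta+3)}\big)$ worst-case time per update and query;
\item by a Monte Carlo algorithm, in $\Ot\big(n^{2-\eta/(2\eta+2)}\big)$ worst-case time per update and query. Its answers are correct with high probability over any polynomially long sequence of operations, even against an adaptive adversary.
\end{enumerate}
For $\omega=2.372$, these bounds are $O(n^{1.961})$ and $O(n^{1.808})$.
\end{theorem}

The value $2.372$ is the one used in~\cite{BK23}, so the improvement does not come from recent progress on matrix multiplication~\cite{Ope26}. As $\omega$ approaches $2$, our exponents approach $2-\frac1{14}$ and $2-\frac14$, compared with $2-\frac1{30}$ and $2-\frac1{14}$ there. That paper also has results on all-pairs problems and a black-box extension to shortest path trees, which we do not revisit.

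\subsection{Further related work}

Walk counting entered dynamic reachability with~\cite{KS02} and was recast as dynamic matrix inversion by Sankowski~\cite{San04,San05}. For queries about a single pair of vertices, the randomized bound has since dropped to $O(n^{1.673})$~\cite{KS23} and then to $O(n^{1.58})$~\cite{BKP26}, using the Frobenius normal form. For exact single-source distances, we know of no subquadratic solution other than that of~\cite{BK23}.

\subsection{Technical ideas}

Our deterministic algorithm keeps the plan of~\cite{BK23}, which in turn comes from worst-case dynamic all-pairs shortest paths~\cite{Tho05,ACK17,GW20}. One sets aside a few congested vertices, so that deletions can damage few of the remaining short distances, and one leaves the damaged pairs to an algebraic data structure. Two changes remove most of the work.

First, we measure congestion by spreading each pair evenly over \emph{all} of its walks of each length. This is a variant of betweenness centrality~\cite{Fre77} and, like betweenness~\cite{Kin08}, it can be computed by static matrix products. We remove the vertices whose accumulated congestion passes a threshold, as in~\cite{GW20}, and a halving argument shows that few rounds suffice. This replaces the path-reporting data structure, the vertex-switching reduction and the path collection of~\cite{BK23}.

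Second, we never determine which pairs are damaged. The search treats a stale distance as a hint, and calls the oracle when the hint promises an improvement. As its hitting set, it uses the small layers that it meets on the way, a classical source of separators~\cite{LT79,CHI16}. This replaces the dynamic set of maintained inverse entries, the greedy hitting set, and the sparsifier of~\cite{BK23}. Since updates never modify the table of hints, the worst-case bound is immediate.

The randomized algorithm needs no congestion argument. It starts from the distances to a random hitting set~\cite{UY91}, obtained as in~\cite{San05,BFN22}. It then exploits the fact that a few coefficients of a polynomial inverse are cheaper to read than all of them. This was used for approximate distances in~\cite{BN19}; we show that binary search makes it yield exact ones.

\subsection{Organization}

Sections~\ref{s:prelim} and~\ref{s:outline} fix notation and state the standard algebraic data structure, whose proof is included in Appendix~\ref{s:algebraic}. Section~\ref{s:table} builds the table. Sections~\ref{s:sssp} and~\ref{s:rand} prove parts (a) and (b) of Theorem~\ref{t:main}.

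\section{Preliminaries}\label{s:prelim}

All graphs are directed and share a vertex set $V$ of size $n$. We put a permanent loop at every vertex, which changes no distance. We write $\dist(u,v)$ for the distance in the current graph $G$. We let $\dist^h(u,v)$ be $\dist(u,v)$ if this is at most $h$, and $\infty$ otherwise. If $\mA$ is the adjacency matrix of $G$, then $\mA^k(u,v)\le n^k$ counts the $u\to v$ walks of length $k$. Because of the loops,
\begin{equation}\label{eq:loops}
\mA^k(u,v)>0\iff \dist(u,v)\le k.
\end{equation}
The \emph{inner} vertices of a walk $v_0,\dots,v_k$ are $v_1,\dots,v_{k-1}$. For $X\subseteq V$, a walk is \emph{$X$-free} if none of its inner vertices is in $X$. Its endpoints may lie in $X$.

We use the word RAM with $O(\log n)$-bit words, and $\Ot$ hides polylogarithmic factors. Our assumption on $\omega$ is that $m\times m$ matrices of $b$-bit integers can be multiplied deterministically in $\Ot(bm^\omega)$ time. This holds for $\omega=2.372$~\cite{DWZ23}. Packing a polynomial into one integer extends it to entries of degree $O(h)$ with $b$-bit coefficients, in time $\Ot(hbm^\omega)$.

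\section{Technical outline}\label{s:outline}

\paragraph{Algebraic toolbox.}
Both algorithms use Sankowski's lazy representation of walk counts~\cite{San04,San05}. Its deterministic use with a large modulus follows~\cite{BFN22}.

\begin{lemma}[proof in Appendix~\ref{s:algebraic}]\label{l:algebraic}
Let $h,K\in[1,n]$ be integers and let $q\ge2$ be a $b$-bit integer. Over the ring $\Z_q[x]/(x^{h+1})$, one can deterministically maintain an $n\times n$ matrix $\mN$ and $n\times 2K$ matrices $\mL,\mR$ such that
\[
\mP:=\sum_{k=0}^h x^k\mA^k=\mN+\mL\mR^\top,
\]
in $\Ot\big(hb\,(nK+n^2/K^\eta)\big)$ worst-case time per edge update, after $\Ot(hbn^\omega)$ preprocessing. In particular, any entry of $\mP$ is available in $\Ot(hbK)$ time. For a fixed $H\subseteq V$, the $H\times H$ submatrix of $\mP$ can be kept explicitly for an extra $\Ot(hb|H|^2)$ time per update.
\end{lemma}

With $q=n^h+1$ the counts are exact, so $\dist^h(u,v)$ is the degree of the lowest nonzero term of $\mP(u,v)$, or $\infty$ if there is none. We call this instance \emph{the oracle}. A call to it costs $\Ot(h^2K)$.

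\paragraph{The obstacle.}
To assemble long paths from pieces of length $h$, we need the $h$-bounded distances from about $n/h$ vertices to all others. These are only $n^2/h$ values, but each is encoded in a polynomial with $h+1$ coefficients, so reading them all loses the gain. The deterministic algorithm settles almost all of these pairs by one table lookup each. The randomized algorithm reads only $O(\log n)$ coefficients per pair, each reduced modulo a small prime.

\section{Preserving most $h$-bounded distances under deletions}\label{s:table}

This section concerns a static graph $G_0$.

\begin{lemma}\label{l:table}
Given $G_0$ and an integer $h\in[1,n]$, in $\Ot(h^3n^\omega)$ deterministic time one can compute a set $C\subseteq V$ of size at most $n/h$ and the table
\[
\ell(u,v)=\min\{k\in[1,h]: G_0\text{ has a $C$-free $u\to v$ walk of length }k\}\qquad(\min\emptyset=\infty),
\]
with the following property. For every $D\subseteq V$, all but $\Ot(h^4n|D|)$ of the pairs with $\ell(u,v)<\infty$ are joined in $G_0$ by a $D$-free walk of length $\ell(u,v)$.
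\end{lemma}

\begin{proof}
Put $T=\lceil h\log_2 n\rceil$, $\tau=2Th^3n$ and $C_0=\emptyset$. We perform rounds $t=0,\dots,T-1$. In round $t$, consider every triple $(u,v,k)$ with $1\le k\le h$. If there are $c>0$ $C_t$-free $u\to v$ walks of length $k$, give each of them weight $2^{-\lfloor\log_2c\rfloor}$, so that together they weigh between $1$ and $2$. Let $\load_t(w)$ be the total weight, over all triples, of the walks having $w$ as an inner vertex, counted once per occurrence. Set
\[
C_{t+1}=\{w\in V:\load_0(w)+\dots+\load_t(w)>\tau\}.
\]
Then $C_0\subseteq C_1\subseteq\cdots$, and we output $C=C_T$.

\emph{Size.} A round has $hn^2$ triples, each creating load at most $2h$. Hence $|C|\le 2Th^2n^2/\tau=n/h$.

\emph{Deletions.} Fix $D$. For each $w$, the rounds $t$ with $w\notin C_{t+1}$ form an initial segment, in which $w$ collects load at most $\tau$. Therefore
\begin{equation}\label{eq:budget}
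\sum_{t=0}^{T-1}\ \sum_{w\in D\setminus C_{t+1}}\load_t(w)\le\tau|D|.
\end{equation}
Suppose $k=\ell(u,v)$ is finite, but no $u\to v$ walk of length $k$ is $D$-free. Let $c_t$ be the number of $C_t$-free $u\to v$ walks of length $k$. Since
\[
2^T\ge n^h\ge c_0\ge c_1\ge\dots\ge c_T\ge1,
\]
some round $t$ has $c_{t+1}\ge c_t/2$. In that round, the $C_{t+1}$-free walks of the triple $(u,v,k)$ have total weight at least $1/2$. Each of them has an inner vertex in $D$, and this vertex is not in $C_{t+1}$. So the triple contributes at least $1/2$ to the left side of~\eqref{eq:budget}. There are thus at most $2\tau|D|=\Ot(h^4n|D|)$ such pairs $(u,v)$.

\emph{Running time.} Fix a round $t$. Let $\mA_0$ be the adjacency matrix of $G_0$, and let $\mJ$ be the diagonal indicator matrix of $V\setminus C_t$. The matrix $\mW_k=\mA_0(\mJ\mA_0)^{k-1}$ counts the $C_t$-free walks of length $k$. Computing $\mW_1,\dots,\mW_h$ takes $O(h)$ products with $\Ot(h)$-bit entries. Let $\mF_k(u,v)$ be the weight of one walk of the triple $(u,v,k)$, or $0$ if it has none. Vertices of $C_t$ get no load. For $w\notin C_t$, splitting a walk at an occurrence of $w$ gives
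\[
\load_t(w)=\sum_{\substack{i,j\ge1\\ i+j\le h}}\ \sum_{u,v\in V}\mW_i(u,w)\,\mW_j(w,v)\,\mF_{i+j}(u,v)
=\sum_{i=1}^{h-1}\sum_{u\in V}\mW_i(u,w)\,\mM_i(u,w),
\]
where $\mM_i=\sum_{j=1}^{h-i}\mF_{i+j}\mW_j^\top$. This matrix is the coefficient of $x^{h+i}$ in the single product
\[
\Big(\sum_{k=1}^h\mF_k\,x^k\Big)\Big(\sum_{j=1}^h\mW_j^\top x^{h-j}\Big).
\]
After scaling the $\mF_k$ by $2^T$, all coefficients are $\Ot(h)$-bit integers. So each of the $T$ rounds takes $\Ot(h^2n^\omega)$ time. Finally, $\ell$ is read off the matrices $\mW_k$ computed for $C_T$.
\end{proof}

\section{Fully dynamic single-source distances}\label{s:sssp}

Let $h,K,\Delta\in[1,n]$ be integer parameters, with $h=2g$ even.

\paragraph{Phases and updates.}
Every update is passed to the oracle. We also group the updates into phases of length $\Delta$. When a phase begins, we bring a spare copy of the graph up to date in $O(\Delta)$ time. During the phase we run Lemma~\ref{l:table} on this frozen copy, doing a $1/\Delta$ fraction of the work per update. The result $(C,\ell)$ is used throughout the next phase. The result for the first phase is computed during preprocessing. The worst-case update time is
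\begin{equation}\label{eq:update}
\Ot\big(h^2nK+h^2n^2/K^\eta+h^3n^\omega/\Delta\big).
\end{equation}

At any moment we thus hold $(C,\ell)$ for a graph $G_0$ that is at most $2\Delta$ updates old. Let $D$ be the set of tails of the edges updated since then, so $|D|\le2\Delta$. Vertices outside $D$ have the same outgoing edges in both graphs. Hence
\begin{equation}\label{eq:same}
\text{$G$ and $G_0$ have the same $D$-free walks starting outside $D$.}
\end{equation}

\paragraph{Answering queries.}
Given a source $s$, we keep estimates $d(v)$, starting from $d(s)=0$ and $d(v)=\infty$ for $v\ne s$. To \emph{scan} a vertex $u$ is to do the following for every $v\in V$:
\begin{quote}
if $u\in D$ or $d(u)+\ell(u,v)<d(v)$, call the oracle and set
\[
d(v):=\min\{d(v),\ d(u)+\dist^h(u,v)\}.
\]
\end{quote}
The query runs in steps $i=0,\dots,n-1$. Step $i$ forms the layer $V_i=\{v:d(v)=i\}$ and then scans
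\begin{enumerate}[(1)]
\item the vertices of $V_i\cap(C\cup D\cup\{s\})$;
\item if $i$ is a positive multiple of $g$, all vertices of a smallest layer among $V_{i-g+1},\dots,V_i$.
\end{enumerate}
A vertex that has already been scanned is skipped. At the end we return $d$.

\begin{lemma}\label{l:correct}
We always have $d(v)\ge\dist(s,v)$. When step $i$ begins, equality holds for all $v$ with $\dist(s,v)\le i$. In particular, the query is answered correctly.
\end{lemma}

\begin{proof}
The first claim is the triangle inequality. We prove the second by induction, the case $i=0$ being clear. Suppose it holds up to $i$. Then, for $j\le i$, the layer $V_j$ consists exactly of the vertices at distance $j$ from $s$. Let $\dist(s,v)=i+1$, and fix a shortest $s\to v$ path.

By the end of step $i$, some layer $V_j$ with $i+1-h\le j\le i$ has been scanned in full. Indeed, if $i<g$ we can take $V_0$, and otherwise the layer most recently chosen by rule~(2). Let $u$ be the last vertex before $v$ on the path that has been scanned by then. The $u\to v$ subpath has length $k\le h$. Its inner vertices are unscanned and lie in layers up to $V_i$, so by rule~(1) it is $(C\cup D)$-free.

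Consider the scan of $u$, during which $d(u)=i+1-k$. If it called the oracle for $v$, it left $d(v)\le i+1$. If not, then $u\notin D$ and $d(v)\le d(u)+\ell(u,v)$. In that case the subpath lies in $G_0$ by~\eqref{eq:same}, so $\ell(u,v)\le k$, and again $d(v)\le i+1$.
\end{proof}

\begin{lemma}\label{l:time}
A query takes $\Ot(n^2/h+h^6K\Delta n)$ time.
\end{lemma}

\begin{proof}
Rule~(1) scans at most $n/h+2\Delta+1$ vertices. Rule~(2) takes the smallest layer from disjoint groups of $g$ layers, so it scans at most $n/g$ vertices. Keeping the vertices in buckets by estimate, we therefore spend $O(n^2/h+\Delta n)$ time outside the oracle.

The oracle is called at most once for each pair $(u,v)$, and the calls are of three kinds.
\begin{itemize}
\item Calls with $u\in D$. There are at most $2\Delta n$.
\item Calls with $u\notin D$ and $\dist(u,v)>\ell(u,v)$. By~\eqref{eq:same}, $G_0$ has no $D$-free $u\to v$ walk of length $\ell(u,v)$. By Lemma~\ref{l:table}, there are $\Ot(h^4\Delta n)$ such pairs.
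\item Calls with $u\notin D$ and $\dist(u,v)\le\ell(u,v)$. The call was made because $d(u)+\ell(u,v)<d(v)$, so $\ell(u,v)\le h$ and the call decreases $d(v)$. If $d(v)$ first becomes finite during step $i$, its value is at most $i+h$, while $\dist(s,v)>i$ by Lemma~\ref{l:correct}. So each estimate decreases at most $h$ times, and there are at most $hn$ such calls.
\end{itemize}
Each call costs $\Ot(h^2K)$, which gives the bound.
\end{proof}

\paragraph{Setting the parameters.}
Up to rounding, take $K=h^{3/\eta}$ and $\Delta=h^4n^{1-\eta}$. The last two terms of~\eqref{eq:update} become $n^2/h$, and the first is dominated by the query time. The query time is
\[
\Ot\big(n^2/h+h^{10+3/\eta}\,n^{2-\eta}\big).
\]
Its two terms agree for $h=n^{\eta^2/(11\eta+3)}$, and then $K,\Delta\le n$. Preprocessing takes $\Ot(h^3n^\omega)$ time. For $\eta=0.628$ we have $\eta^2/(11\eta+3)>0.0398$. This proves Theorem~\ref{t:main}(a).

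\section{A randomized improvement}\label{s:rand}

This section is independent of Sections~\ref{s:table} and~\ref{s:sssp}. Let $\gamma$ be a large constant. During preprocessing, choose a uniformly random prime $q\le n^\gamma$, and form a set $H$ from $\lceil\gamma(n/h)\ln n\rceil$ independent uniform samples of $V$. The data structure is just that of Lemma~\ref{l:algebraic} for these $q$ and $H$. Its update time is
\begin{equation}\label{eq:update-rand}
\Ot\big(hnK+hn^2/K^\eta+n^2/h\big).
\end{equation}

\paragraph{Answering queries.}
Let $s$ be the source and put $S=H\cup\{s\}$. For now, assume that no positive integer tested below is divisible by $q$, and that
\begin{itemize}
\item[$(*)$] for every $v\ne s$ reachable from $s$, some $u\in S$ on a shortest $s\to v$ path has $1\le\dist(u,v)\le h$.
\end{itemize}
We first find $\dist(s,u)$ for all $u\in S$. The values $\dist^h$ on $H\times H$ are read from the stored submatrix of $\mP$, and those on $\{s\}\times H$ from $|H|$ further entries. By $(*)$ and induction on the distance, Dijkstra's algorithm on $S$ with these edge lengths returns the true distances. This takes $\Ot(n^2/h+nK)$ time.

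Next, for $0\le i<n$, let $S_i=\{u\in S:\dist(s,u)\le i\}$ and $k_i(u)=\min\{h,\,i-\dist(s,u)\}$. Define
\[
z_i(v)=\sum_{u\in S_i}\mA^{k_i(u)}(u,v).
\]
By~\eqref{eq:loops}, a positive summand implies $\dist(s,v)\le i$. Conversely, if $\dist(s,v)\le i$, then the vertex $u$ from $(*)$ gives a positive summand (for $v=s$, take $u=s$). So $z_i(v)>0$ exactly when $\dist(s,v)\le i$. A binary search over $i$ therefore finds $\dist(s,v)$, or shows that it is infinite, from $O(\log n)$ values $z_i(v)$.

\begin{lemma}\label{l:test}
After $\Ot(hnK)$ preparation, any $z_i(v)\bmod q$ can be computed in $\Ot(n/h+hK)$ time.
\end{lemma}

\begin{proof}
Let $\mN_k,\mL_k,\mR_k$ be the coefficients of $x^k$ in $\mN,\mL,\mR$, taken to be zero for $k<0$. Let $\lambda(u,k)$ be the concatenation of the $u$-th rows of $\mL_k,\mL_{k-1},\dots,\mL_{k-h}$. Let $\rho(v)$ be the concatenation of the $v$-th rows of $\mR_0,\dots,\mR_h$. These vectors have length $O(hK)$. Comparing coefficients in $\mP=\mN+\mL\mR^\top$ gives $\mA^k(u,v)\equiv\mN_k(u,v)+\langle\lambda(u,k),\rho(v)\rangle$, and hence
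\[
z_i(v)\equiv\sum_{u\in S_i}\mN_{k_i(u)}(u,v)+\langle\Lambda_i,\rho(v)\rangle\pmod q,
\qquad\text{where }\Lambda_i=\sum_{u\in S_i}\lambda(u,k_i(u)).
\]
Given $\Lambda_i$, this takes $O(|S|+hK)$ operations. We compute and store $\Lambda_0,\dots,\Lambda_{n-1}$, each from the previous one. The summand of $u$ changes only when $\dist(s,u)\le i\le\dist(s,u)+h$. So $O(n+h|S|)=\Ot(n)$ vector operations suffice.
\end{proof}

The whole query thus takes $\Ot(n^2/h+hnK)$ time.

\paragraph{Error probability.}
Fix $G$ and $s$. If $\dist(s,v)\le h$, then $(*)$ holds for $v$ with $u=s$. For any other reachable $v$, fix a shortest $s\to v$ path. The set $H$ misses the $h$ vertices preceding $v$ on it with probability at most $n^{-\gamma}$. Next, the $O(hn^2)$ integers $\mA^k(u,v)$ and $z_i(v)$ are at most $n^{h+1}$ and do not depend on $q$. The positive ones have $\Ot(n^4)$ prime factors in total. So the query fails with probability $\Ot(n^{4-\gamma})$.

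For an adaptive adversary, fix its random choices and consider the operations it issues when all answers are correct. Correct answers are unique, so this sequence does not depend on $H$ or $q$. By a union bound, with high probability we make no error on this sequence, and then it is the sequence actually issued.

\paragraph{Setting the parameters.}
Take $K=h^{2/\eta}$ and $h=n^{\eta/(2\eta+2)}$. All three terms of~\eqref{eq:update-rand} equal $n^2/h$, and the query time is also $\Ot(n^2/h)$. For $\eta=0.628$ we have $\eta/(2\eta+2)>0.1928$. This proves Theorem~\ref{t:main}(b).

\begin{remark}
Rectangular matrix multiplication, which~\cite{BK23} uses, lowers both exponents further. The term $n^2/K^\eta$ in Lemma~\ref{l:algebraic} is the cost of an $n\times K$ by $K\times n$ product, divided by $K$. By~\cite{GU18}, this quotient is $n^{2+o(1)}/K$ for $K\le n^{0.31}$, and $O(n^{1.529})$ for $K=n^{0.529}$. Taking $K=h^3$ and $h=n^{\eta/14}$ gives $O(n^{1.956})$ in part~(a). Taking $K=n^{0.529}$ and $h=n^{0.2355}$ gives $O(n^{1.765})$ in part~(b).
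\end{remark}

\appendix
\section{The algebraic data structure (Lemma~\ref{l:algebraic})}\label{s:algebraic}

The following argument is Sankowski's~\cite{San04,San05}.

\begin{proof}[Proof of Lemma~\ref{l:algebraic}]
A ring addition or multiplication costs $\Ot(hb)$. Initially we compute $\mN=\mP$ by $h$ matrix products modulo $q$, and set $\mL=\mR=0$.

Since $x^{h+1}=0$, we have $\mP=(\mI-x\mA)^{-1}$. Inserting or deleting an edge $uv$ adds $\sigma e_ue_v^\top$ to $\mA$, where $\sigma=\pm1$. By the Sherman--Morrison identity, this adds to $\mP$ the matrix
\[
\frac{\sigma x}{1-\sigma x\,\mP(v,u)}\;(\mP e_u)(e_v^\top\mP).
\]
The denominator is a unit, with inverse $\sum_{k=0}^h(\sigma x\,\mP(v,u))^k$. We obtain column $u$ and row $v$ of $\mP$ from $\mN+\mL\mR^\top$ in $O(nK)$ ring operations. We then write the two factors of the correction into an unused pair of columns of $\mL$ and $\mR$. Applying the correction to the stored $H\times H$ submatrix takes $O(|H|^2)$ ring operations.

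To free columns, group the updates into batches of $K$. Half of the $2K$ columns belong to the current batch, and the other half, $\mL'$ and $\mR'$, to the previous one. While the current batch arrives, we compute $\mN+\mL'\mR'^\top$ in a separate array. This takes $\lceil n/K\rceil^2$ products of $K\times K$ matrices. Spread evenly over the $K$ updates, it costs $\Ot(hb\,n^2/K^\eta)$ per update. When the batch ends, the new array replaces $\mN$, and the columns $\mL',\mR'$ are zeroed for the next batch.
\end{proof}

\end{document}
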